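\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathcal{T}}
\renewcommand{\phi}{\varphi}

\title{A Short Proof That Expanders Contain\\ All Spanning Trees of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\T(n,\Delta)$ be the class of trees with $n$ vertices and maximum degree at most~$\Delta$. Johannsen, Krivelevich, and Samotij proved that if $\log n\le\Delta\le cn^{1/3}$, then every $(n,7\Delta n^{2/3})$-expander contains all members of $\T(n,\Delta)$. We give a short deterministic proof whose only outside ingredient is Hall's marriage theorem. Most of the tree is embedded greedily, and the rest is supplied by a perfect matching or by cutting a Hamilton cycle into segments. The proof needs no restriction on~$\Delta$, works already for $(n,7(\Delta n)^{2/3})$-expanders, and finds the embedding in polynomial time.
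\end{abstract}

\section{Introduction}
\label{sec:introduction}

Write $\T(n,\Delta)$ for the class of trees on $n$ vertices in which no degree exceeds~$\Delta$. A graph is \emph{$\T(n,\Delta)$-universal} if each of these trees is isomorphic to one of its subgraphs. We are concerned with the case in which the host graph has only $n$ vertices itself, so that every embedding must cover it exactly.

When the host has vertices to spare, expansion has long been known to be enough. The basic result is due to Friedman and Pippenger~\cite{FP} and was extended by Haxell~\cite{Hax}. Alon, Krivelevich, and Sudakov~\cite{AKS} applied it to almost spanning trees in random and pseudo-random graphs. For a fixed spanning tree in a random graph, Krivelevich~\cite{Kri} used the fact that a tree has either many leaves or many long paths of vertices of degree two, and embedded these parts last.

Johannsen, Krivelevich, and Samotij~\cite{JKS} introduced $(n,d)$-expanders and showed that they are $\T(n,\Delta)$-universal for $d=7\Delta n^{2/3}$. Their proof distinguishes three kinds of trees. It partitions the host at random and then combines Haxell's theorem, the Hamilton-connectedness theorem of Hefetz, Krivelevich, and Szab\'o~\cite{HKS}, and a lemma on star matchings.

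Later work has lowered the required expansion considerably. Han and Yang~\cite{HY} proved that, for large $n$, it suffices to take $d=C\Delta\sqrt n$ (when $\Delta\le c\sqrt n$) or $d=\Delta^{5\sqrt{\log n}}$. They too use random partitions, Haxell's theorem, and at least three cases, and they add Montgomery's absorption method. For constant $\Delta$, Montgomery~\cite{Mon} determined the order of the universality threshold in the binomial random graph (see also~\cite{CLZ}), and Hyde, Morrison, M\"uyesser, and Pavez-Sign\'e~\cite{HMMP} used sorting networks to treat pseudo-random graphs with a polylogarithmic spectral ratio.

Our aim is a simpler proof of the theorem of~\cite{JKS}, and we do not reach the bounds of~\cite{HY}. The argument has two cases. It uses no probability, no embedding theorem of Friedman--Pippenger type, and no absorbers. Apart from Hall's theorem, everything it needs is proved here.

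\subsection{Outline}
Section~\ref{sec:results} states the results and records the origins of the ideas. Section~\ref{sec:joined} contains four short lemmas about the host graph, and Section~\ref{sec:universality} uses them to embed the tree.

\subsection{Notation}
We write $\delta(G)$ for the minimum degree of a graph~$G$, $G[S]$ for its subgraph induced by a vertex set~$S$, and $|G|$ for its number of vertices. An \emph{embedding} of $F$ in $G$ is an injection $\phi\colon V(F)\to V(G)$ that sends edges to edges. A vertex of $G$ is \emph{free} if it is not in the image of the (partial) embedding under discussion. The \emph{parent} of a leaf is its only neighbor. A path in a tree is \emph{bare} if each of its vertices, including its ends, has degree two in the tree.

\section{Our Results}
\label{sec:results}

\subsection{Tree-Universality of Expanders and Joined Graphs}

\begin{definition}[Joined Graphs and Expanders]
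A graph is \emph{$m$-joined} if any two disjoint sets of $m$ vertices have an edge between them. Given a real $d>0$, put $m:=\lceil n/(2d)\rceil$. Following~\cite{JKS}, we call an $n$-vertex graph an \emph{$(n,d)$-expander} if it is $m$-joined and every vertex set $X$ with $1\le|X|<m$ has at least $d|X|$ neighbors outside~$X$.
\end{definition}

The theorem to be proved is the following.

\begin{theorem}[Johannsen, Krivelevich, and Samotij~\cite{JKS}]
\label{thm:jks}
For some absolute constant $c>0$, and for all $n\in\mathbb N$ and real $\Delta>0$ with $\log n\le\Delta\le cn^{1/3}$, every $(n,7\Delta n^{2/3})$-expander is $\T(n,\Delta)$-universal.
\end{theorem}

We use the expansion of small sets only for single vertices, that is, as a bound on the minimum degree.

\begin{theorem}[Tree-Universality of Joined Graphs]
\label{thm:main}
Let $m\ge1$ and $\Delta\ge2$ be integers, and let $G$ be an $m$-joined graph on $n$ vertices with
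\[
n\ge300\Delta^2m^3\qquad\text{and}\qquad\delta(G)\ge10\Delta m^2.
\]
Then $G$ is $\T(n,\Delta)$-universal.
\end{theorem}

\begin{corollary}
\label{cor:expander}
If $\Delta\ge1$ and $d\ge7(\Delta n)^{2/3}$, then every $(n,d)$-expander is $\T(n,\Delta)$-universal.
\end{corollary}

\begin{proof}
Let $G$ be an $(n,d)$-expander and let $m:=\lceil n/(2d)\rceil$. If $m=1$, then $G$ is complete. Otherwise $\delta(G)\ge d$, and $m\le n/d$ because $n/(2d)>1$. From $d^3\ge343\Delta^2n^2$ we get
\[
n\ge343\Delta^2(n/d)^3\ge343\Delta^2m^3
\qquad\text{and}\qquad
d\ge343\Delta^2(n/d)^2\ge343\Delta^2m^2.
\]
If $\Delta<2$, then $\T(n,\Delta)$ is empty. If $\Delta\ge2$, apply Theorem~\ref{thm:main} with $\lfloor\Delta\rfloor$.
\end{proof}

Corollary~\ref{cor:expander} contains Theorem~\ref{thm:jks}, since $\Delta\ge\Delta^{2/3}$ for $\Delta\ge1$, while for $\Delta<1$ the only possible tree is a single vertex.

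\subsection{Relation to Earlier Proofs}
The division into trees with many leaves and trees with many bare paths is Krivelevich's~\cite{Kri}, and attaching the leaves by a final matching goes back to~\cite{AKS,Kri,JKS}. To make this matching exist, we steer the parents of the leaves into a set in which every vertex has many neighbors. Such sets are the ``matchmakers'' of Glebov, Johannsen, and Krivelevich and of Montgomery; see~\cite{Mon,PS}. Han and Yang~\cite{HY} and Han et al.~\cite{HHPWWY} use, as we do, that it is enough to cover such a set almost completely and to put the few misplaced vertices into a reserve. These two papers are the closest to our treatment of leaves. They place one layer of the tree in this way, after embedding its bulk by Haxell's theorem. We apply the same rule to all vertices of the tree (Lemma~\ref{lem:greedy}), and this makes Haxell's theorem unnecessary.

The count that opens the proof of Lemma~\ref{lem:dominating} is the exceptional-set argument of~\cite{JKS}. Lemma~\ref{lem:cycles} combines the depth-first search argument of Ben-Eliezer, Krivelevich, and Sudakov~\cite{BKS} with the insertion step of Chv\'atal and Erd\H{o}s~\cite{CE}. A sharp form of its second part is due to McDiarmid and Yolov~\cite{MY}.

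The step that we have not found in the literature is the treatment of bare paths in Proposition~\ref{prop:paths}. There, cycles inside neighborhoods provide flexible ends, and one cyclic shift of a Hamilton cycle completes all the paths at once. Flexible ends are in the spirit of P\'osa's rotations~\cite{Posa}. Bare paths were also traded for leaves, in a different way, by Pavez-Sign\'e~\cite{PS}, in order to embed trees in the square of a graph.

\section{Properties of \texorpdfstring{$m$}{m}-Joined Graphs}
\label{sec:joined}

In this section, $G$ is an $m$-joined graph with vertex set~$V$. We mostly use this assumption in the following form.
\begin{itemize}
\item[(J)] If $X\subseteq V$ and $|X|\ge m$, then fewer than $m$ vertices of $V\setminus X$ have no neighbor in~$X$.
\end{itemize}
We call a set $R\subseteq V$ \emph{$k$-dominating} if every vertex of $G$, including every vertex of $R$, has at least $k$ neighbors in~$R$.

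\begin{lemma}[Small Dominating Sets]
\label{lem:dominating}
Let $k\ge m$ be an integer, and let $S\subseteq V$ satisfy $\delta(G)\ge|S|+k$ and $|V|\ge|S|+2km$. Then $V\setminus S$ contains a $k$-dominating set of size $2km$.
\end{lemma}

\begin{proof}
Take any $R_0\subseteq V\setminus S$ of size $(k+1)m$, and call a vertex of $G$ \emph{poor} if it has fewer than $k$ neighbors in~$R_0$. If $X$ were a set of $m$ poor vertices, then at least $(k+1)m-m-(k-1)m=m$ vertices of $R_0\setminus X$ would have no neighbor in~$X$, contrary to~(J). So there are at most $m-1$ poor vertices. For each of them, add to $R_0$ any $k$ of its neighbors outside~$S$. The resulting set is $k$-dominating and has at most $(k+1)m+k(m-1)\le2km$ vertices. Enlarge it arbitrarily within $V\setminus S$.
\end{proof}

\subsection{Greedy Embedding}
When a tree is embedded greedily, only a few vertices can run out of free neighbors. A dominating set held in reserve can accommodate their children.

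\begin{lemma}[Greedy Embedding]
\label{lem:greedy}
Let $F$ be a tree of maximum degree at most~$D$, where $D\ge1$, and let $X_1,\dots,X_q$ partition $V(F)$. Let $R,U_1,\dots,U_q\subseteq V$ be disjoint sets such that $R$ is $qDm$-dominating and $|U_i|\ge|X_i|+m$ for all~$i$. Then there is an embedding of $F$ in $G$ that maps at most $qDm$ vertices into~$R$ and maps every other vertex of $X_i$ into $U_i$, for all~$i$.
\end{lemma}

\begin{proof}
Root $F$ at a vertex of some $X_i$ and map the root into~$U_i$. Embed the other vertices one by one, each after its parent in the rooted tree. Suppose that $x\in X_i$ is next and that its parent is mapped to~$v$. If $v$ has a free neighbor in $U_i$, map $x$ there. If not, declare $v$ to be \emph{$i$-blocked} and map $x$ to a free neighbor of $v$ in~$R$.

At all times $U_i$ contains at least $m$ free vertices. The $i$-blocked vertices are not free and have no neighbor among these, so by~(J) there are at most $m-1$ of them. Only children of blocked vertices are sent to~$R$. Hence we turn to $R$ at most $qD(m-1)$ times, and the required free neighbor in $R$ always exists.
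\end{proof}

\subsection{Matchings and Cycles}
The next two lemmas will cover the vertices left free by the greedy embedding. Hall's theorem~\cite{Hall} states that a bipartite graph with parts $A$ and $B$ of equal size has a perfect matching if every $X\subseteq A$ has at least $|X|$ neighbors in~$B$.

\begin{lemma}[Perfect Matching]
\label{lem:matching}
If $A$ and $B$ are disjoint $m$-dominating sets of the same size~$s$, then $G$ contains a perfect matching between $A$ and~$B$.
\end{lemma}

\begin{proof}
Let $X\subseteq A$, and let $Y$ consist of the vertices of $B$ with no neighbor in~$X$. Hall's condition asks that $|X|+|Y|\le s$, so we may assume that $X$ and $Y$ are non-empty. A vertex of $Y$ has $m$ neighbors in $A\setminus X$, and a vertex of $X$ has $m$ neighbors in $B\setminus Y$. Thus both $X$ and $Y$ have size at most $s-m$. By~(J), one of them has size less than~$m$.
\end{proof}

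\begin{lemma}[Long Cycles]
\label{lem:cycles}
Let $S\subseteq V$ with $|S|\ge5m$.
\begin{enumerate}[(i)]
\item $G[S]$ contains a cycle that misses fewer than $4m$ vertices of~$S$.
\item If $\delta(G[S])\ge6m$, then $G[S]$ contains a Hamilton cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We maintain a partition of $S$ into a set $X$, a path $P$, and a set $Y$, starting with $X=S$. If $P$ is empty, move any vertex of $X$ to~$P$. If the last vertex of $P$ has a neighbor in~$X$, move this neighbor to the end of~$P$. Otherwise, move the last vertex of $P$ to~$Y$. No edge ever joins $X$ to~$Y$, and each step lowers $|X|-|Y|$ by one. Stop when $|X|=|Y|$. Both sets then have fewer than $m$ vertices, so $|P|>|S|-2m\ge3m$. An edge between the first $m$ and the last $m$ vertices of $P$ closes a cycle that misses fewer than $2m$ vertices of~$P$.

(ii) Orient a longest cycle $C$ in $G[S]$, and write $x^+$ for the successor of $x$ on~$C$. Suppose that some $v\in S$ is not on~$C$. By~(i), $v$ has at least $2m$ neighbors on~$C$. Any $2m$ vertices span an edge, so two of these neighbors, $x$ and $y$, have adjacent successors. Replacing the edges $xx^+$ and $yy^+$ by $xv$, $vy$, and $x^+y^+$ gives a longer cycle, a contradiction.
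\end{proof}

\section{Tree-Universality of \texorpdfstring{$m$}{m}-Joined Graphs}
\label{sec:universality}

We now prove Theorem~\ref{thm:main}. The case distinction comes from a version of Krivelevich's observation~\cite{Kri}.

\begin{lemma}[Leaves or Bare Paths]
\label{lem:dichotomy}
For every integer $\ell\ge1$, a tree with $n\ge2$ vertices and $t$ leaves contains at least $n/\ell-2t$ vertex-disjoint bare paths on $\ell$ vertices each.
\end{lemma}

\begin{proof}
The average degree is less than two, so fewer than $t$ vertices have degree three or more, and fewer than $2t$ have degree other than two. Root the tree at a leaf. Directly below each maximal bare path lies a vertex of degree other than two, and different paths give different vertices. So there are fewer than $2t$ maximal bare paths. Cut each into paths on $\ell$ vertices, discarding at most $\ell-1$ vertices from each. The resulting paths miss at most $2t+2t(\ell-1)=2t\ell$ vertices of the tree.
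\end{proof}

From now on, $G$, $n$, $m$, and $\Delta$ are as in Theorem~\ref{thm:main}, $V:=V(G)$, $T\in\T(n,\Delta)$, and
\[
k:=7\Delta m^2.
\]
Note that $n\ge42\Delta km$. If $T$ has at least $\Delta k$ leaves, then $k$ of them have distinct parents. Otherwise, Lemma~\ref{lem:dichotomy} with $\ell=12m+2\le14m$ gives at least $3\Delta k-2\Delta k\ge2k$ disjoint bare paths on $12m+2$ vertices. This leaves two cases.

\paragraph{Case 1.} \emph{$T$ has $k$ leaves with distinct parents.}

We remove these leaves and embed the rest greedily, so that both the images of the parents and the free vertices form $m$-dominating sets. A perfect matching restores the leaves.

\paragraph{Case 2.} \emph{$T$ has $2k$ vertex-disjoint bare paths on $12m+2$ vertices each.}

We shorten each path to an edge, attach temporary leaves to both its ends, and embed this tree greedily. The temporary leaves give a cycle in the neighborhood of each end. Such a cycle can be entered from that end and, after all its vertices have been visited, left at any vertex we choose. The remaining vertices of $G$ span a Hamilton cycle, which we cut into segments and attach to the small cycles.

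\medskip
The following two propositions settle these cases and thereby prove Theorem~\ref{thm:main}.

\begin{proposition}[Case 1]
\label{prop:leaves}
If $T$ has $k$ leaves with distinct parents, then $T$ embeds in~$G$.
\end{proposition}

\begin{proof}
Let $L$ be a set of $k$ such leaves, let $P$ be the set of their parents, and let $F:=T-L$. Since $\delta(G)\ge6\Delta m^2+3\Delta m$, two applications of Lemma~\ref{lem:dominating} (Small Dominating Sets) give disjoint $3\Delta m$-dominating sets $R$ and $Q$, each of size $6\Delta m^2\le k-2m$. Extend $Q$ to a set $U_1\subseteq V\setminus R$ of size $k+m$, and let $U_2:=V\setminus(R\cup U_1)$. Then
\[
|U_1|=|P|+m\qquad\text{and}\qquad|U_2|\ge n-2k+m=|V(F)\setminus P|+m.
\]
Lemma~\ref{lem:greedy} (Greedy Embedding), with $q=2$, $D=\Delta$, and $X_1=P$, gives an embedding $\phi$ of $F$ that uses at most $2\Delta m$ vertices of $R$ and maps all but at most $2\Delta m$ vertices of $P$ into~$U_1$.

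The set $W$ of free vertices has size $k$ and contains all but at most $2\Delta m$ vertices of~$R$. The set $\phi(P)$ has size $k$ and contains all but at most $2\Delta m+m$ vertices of $U_1$, and hence of~$Q$. As $3\Delta m-(2\Delta m+m)\ge m$, both $W$ and $\phi(P)$ are $m$-dominating. By Lemma~\ref{lem:matching} (Perfect Matching), there is a perfect matching between them. Map each leaf in $L$ to the vertex matched with the image of its parent.
\end{proof}

\begin{proposition}[Case 2]
\label{prop:paths}
If $T$ has $2k$ vertex-disjoint bare paths on $12m+2$ vertices each, then $T$ embeds in~$G$.
\end{proposition}

\begin{proof}
Put $r:=2k$, and let $a_i$ and $b_i$ be the ends of the $i$-th path, for $1\le i\le r$. Form a tree $F$ from $T$ as follows: for each~$i$, delete the $12m$ inner vertices of the $i$-th path, add the edge $a_ib_i$, and attach $5m$ new leaves to each of $a_i$ and~$b_i$. Then $|F|=n-2mr=n-4km$, and the maximum degree of $F$ is at most $\max\{\Delta,5m+2\}\le4\Delta m$.

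By Lemma~\ref{lem:dominating} (Small Dominating Sets), there is a $k$-dominating set $R$ of size $2km$. Since $|V\setminus R|\ge|F|+m$ and $k\ge4\Delta m^2$, we can apply Lemma~\ref{lem:greedy} (Greedy Embedding) with $q=1$, $D=4\Delta m$, and $U_1=V\setminus R$. It gives an embedding $\phi$ of $F$ that uses at most $4\Delta m^2$ vertices of~$R$. Every vertex of $G$ therefore has at least $k-4\Delta m^2=3\Delta m^2\ge6m$ free neighbors.

By Lemma~\ref{lem:cycles}(i), the images of the $5m$ new leaves at $a_i$ contain a cycle $A_i$ with $m<|A_i|\le5m$. In the same way we find a cycle $B_i$ among the images of the new leaves at~$b_i$. All vertices of $A_i$ are adjacent to $\phi(a_i)$, and all vertices of $B_i$ are adjacent to $\phi(b_i)$. Let $W$ consist of the free vertices together with those images of new leaves that lie on none of these $2r$ cycles. Then $W$ and the cycles partition the $12mr$ vertices of $G$ that are not images of vertices of~$T$. Hence
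\[
N:=|W|=\ell_1+\dots+\ell_r,\qquad\text{where}\qquad\ell_i:=12m-|A_i|-|B_i|\ge2m.
\]
As $W$ is $6m$-dominating, Lemma~\ref{lem:cycles}(ii) gives a Hamilton cycle $C$ in $G[W]$.

Cut $C$ into consecutive paths $C_1,\dots,C_r$ with $|C_i|=\ell_i$, and consider the $N$ cyclic shifts of this subdivision along~$C$. Call a shift \emph{bad} if, for some~$i$, the first vertex of $C_i$ has no neighbor on $A_i$ or the last vertex of $C_i$ has no neighbor on~$B_i$. As the shift varies, each of these $2r$ end vertices runs through $W$ exactly once. By~(J), each therefore accounts for at most $m-1$ bad shifts. Since
\[
2r(m-1)<2mr\le N,
\]
some shift is not bad. Fix such a shift.

For each~$i$, delete an edge of $A_i$ so as to obtain a path that ends at a neighbor of the first vertex of~$C_i$. Likewise, delete an edge of $B_i$ so as to obtain a path that starts at a neighbor of the last vertex of~$C_i$. Then
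\[
\phi(a_i),\ A_i,\ C_i,\ B_i,\ \phi(b_i),
\]
traversed in this order, is a path in $G$ with exactly $|A_i|+\ell_i+|B_i|=12m$ inner vertices. These $r$ paths are disjoint, and their inner vertices avoid $\phi(V(T)\cap V(F))$. Together with the restriction of $\phi$ to $V(T)\cap V(F)$, they give an embedding of~$T$.
\end{proof}

\section{Conclusion}
The proof consists of greedy choices, depth-first searches, repeated insertions of a vertex into a cycle, one bipartite matching, and a search through at most $n$ shifts. Given $G$, $T$, $m$, and $\Delta$ as in Theorem~\ref{thm:main}, it therefore finds a copy of $T$ in deterministic polynomial time. An algorithmic version of Theorem~\ref{thm:jks} was asked for at the end of~\cite{JKS}.

The factor $\Delta^2$ in the condition $n\ge300\Delta^2m^3$ cannot be replaced by $\Delta^{2-\varepsilon}$ for any fixed $\varepsilon>0$. Indeed, \cite{JKS} constructs $(n,cn/\log n)$-expanders, for which $m=O(\log n)$, that miss a tree of maximum degree $(1+o(1))\sqrt n$. The factor $m^3$, on the other hand, comes from the method: our dominating sets call for about $m^2$ leaves, and our small cycles call for bare paths on about $m$ vertices. The bound $d=C\Delta\sqrt n$ of Han and Yang~\cite{HY} corresponds to $n$ of order $\Delta^2m^2$. We do not know whether it has an equally short proof.

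\end{document}
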